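\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\del}{\partial}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\si}{\sigma}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\def\meanint{{\diagup\hskip -.42cm\int}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title[Undecidability of Differentiability]
{Differentiability of Solutions to Second-Order Elliptic Equations is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a single linear uniformly elliptic equation in divergence form, we prove that no algorithm can tell from a formula for the coefficients whether all solutions are differentiable, or Lipschitz continuous, at a given point. This holds in every dimension $n\geq 3$, for continuous coefficients that are rational functions of $x$ and of iterated logarithms of $|x|$. For $n\geq 5$, local $C^1$ and Lipschitz regularity are undecidable even when the coefficients are rational functions over $\QQ$, arbitrarily close to those of the Laplacian. Thus no effective condition on the coefficients can be both necessary and sufficient. The proof encodes a Diophantine equation in the dynamical system that governs the mean value of the gradient.
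\end{abstract}

\maketitle

\addtocounter{section}{-1}
\section{Introduction}

This paper concerns the first derivatives of weak solutions of the scalar equation
\begin{equation}\label{eq}
\dv(A(x)\nabla u)=0\quad\hbox{in}\ U,
\end{equation}
where $U\subset\RR^n$ is open and the matrix $A$ is real, symmetric, bounded, measurable, and uniformly positive definite. Solutions are always taken in $H^1_{\rm loc}(U)$, so they are H\"older continuous by the theorem of De Giorgi \cite{DG} and Nash \cite{N}. We call $u$ {\it Lipschitz continuous at} $x_0$ if $u(x)-u(x_0)=O(|x-x_0|)$.

Continuity of $A$ does not make solutions Lipschitz continuous \cite{JMV}, and much work has gone into finding out what does. Solutions are $C^1$ if $A$ is Dini continuous \cite{HW}, or has Dini mean oscillation \cite{DK}. Maz'ya and McOwen \cite{MM1} required only a square-Dini modulus of continuity at one point, and deduced Lipschitz continuity and differentiability there from stability properties of a system of ordinary differential equations formed from spherical means of $A$; see also \cite{MM2}, \cite{MM3}. The natural goal of this line of research is a test that can be applied to given coefficients and is necessary as well as sufficient. We shall prove that no such test can be effective, even for very simple coefficients.

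The usual borderline examples are built from rational functions and logarithms. Accordingly, for small $r=|x|$ put
\[
\ell_1=\log(1/r),\qquad \ell_{j+1}=\log\ell_j,
\]
and let $\cE$ be the field of rational functions of $x_1,\dots,x_n,\ell_1,\dots,\ell_4$ with coefficients in $\QQ(\pi)$. An element of $\cE$ is specified by a finite formula. It does not oscillate: on any ray on which it is defined, it is monotone near the origin. Our first result is the following.

\begin{theorem}\label{th:1}
Let $n\geq3$. There is an algorithm that converts any polynomial $P\in\ZZ[m_1,\dots,m_s]$ into a symmetric $n\times n$ matrix $A$ with entries in $\cE$, such that $A(x)\to I$ as $x\to0$ and the following holds in a small ball $U$ centered at $0$. The matrix $A$ is real-analytic in $U\backslash\{0\}$, and

(a) if $P$ has no zero in $\ZZ^s$, then every solution of (\ref{eq}), in any open subset of $U$, is continuously differentiable;

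(b) if $P$ has a zero in $\ZZ^s$, then (\ref{eq}) has a solution with
\[
\limsup_{x\to0}\frac{|u(x)-u(0)|}{|x|}=\infty.
\]
\end{theorem}

In higher dimensions we can dispense with the logarithms, and with $\pi$, if we ask about regularity near the origin rather than at the origin. Let $B_r(x_0)$ denote the open ball, $B_r=B_r(0)$, and $\Sigma=\{x:x_1=x_2=x_3=0\}$.

\begin{theorem}\label{th:2}
Fix $n\geq5$, $\e>0$, and positive integers $s,\de$. There is an algorithm that converts any $P\in\ZZ[m_1,\dots,m_s]$ of degree at most $\de$ into a symmetric matrix $A$ with entries in $\QQ(x_1,\dots,x_n)$, which has no poles and satisfies $|A-I|\leq\e$ in $B_1\backslash\Sigma$, such that

(a) if $P$ has no zero in $\ZZ^s$, then every solution of (\ref{eq}), in any open subset of $B_1$, is continuously differentiable;

(b) if $P$ has a zero in $\ZZ^s$, then (\ref{eq}) has a solution in $B_{1/4}$ that fails to be Lipschitz continuous at each point of a sequence tending to $0$.
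\end{theorem}

\begin{remark}
In both theorems the two alternatives are far apart. They therefore apply at once to Lipschitz continuity, differentiability, and continuous differentiability.
\end{remark}

Let us say that a matrix as in Theorem \ref{th:1} is {\it regular} if all solutions defined near $0$ are differentiable at $0$, and that a matrix as in Theorem \ref{th:2} is {\it regular} if all solutions defined near $0$ are differentiable near $0$. A condition on $A$ is {\it verifiable} if some algorithm, given the formula for $A$, halts precisely when the condition holds. In Section 6 we combine our theorems with the negative solution of Hilbert's tenth problem \cite{Ma} to obtain:

\begin{corollary}\label{cor:1}
In neither of the two classes is there an algorithm that decides whether $A$ is regular. Moreover, in each class, every verifiable sufficient condition for regularity is violated by some $A$ all of whose solutions are $C^1$.
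\end{corollary}

\noindent
The difficulty is already present for individual equations:

\begin{corollary}\label{cor:2}
For $n=3$ one can construct a continuous matrix with entries in $\cE$ that is regular if and only if the Riemann hypothesis holds. One can construct another which, if ZFC is consistent, is regular but cannot be proved to be regular in ZFC.
\end{corollary}

\noindent
Our construction also excludes a natural class of integral tests, with no reference to algorithms. Let $S(A)$ be the set of points of $B_1$ at which some local solution of (\ref{eq}) is not Lipschitz continuous.

\begin{corollary}\label{cor:3}
For $n\geq5$ there is a uniformly elliptic matrix $A$ in $B_1$ with rational entries for which $S(A)$ is not globally subanalytic. In particular, there is no semialgebraic function $\Gamma\geq0$ on any $\RR^n\times\RR^m$ such that
$S(A)=\{x:\int\Gamma(x,x')\,dx'=\infty\}$.
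\end{corollary}

Let us explain how the integers can appear when the coefficients do not oscillate. Consider a matrix of the type studied by Gilbarg and Serrin \cite{GS},
\begin{equation}\label{GS}
I+W(\theta)\,\theta\otimes\theta,\qquad \theta=x/|x|,
\end{equation}
with $W$ small. The growth of the gradient as $r\to0$ is governed by the matrix of second moments of $W$ on the sphere. We make a change of variables that twists every sphere along a logarithmic spiral about the axis $x_1=x_2=0$. Such a twist is bi-Lipschitz (cf.\ John \cite{J}). It transforms the Laplacian into an operator with {\it rational} coefficients, although the total angle of rotation may be arbitrarily large. If $W$ is concentrated at several widely separated distances from the axis, its moments register the angles reached at these distances. In this way the growth rate becomes a prescribed trigonometric sum. We choose a sum that is positive for arbitrarily large values of its argument exactly when $P$ has an integer zero.

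Several ingredients come from earlier work. Proposition \ref{pr:1} is a discrete form of the dynamical system of \cite{MM1}, with a quadratic error term of the kind found in the asymptotic formulas of Kozlov and Maz'ya \cite{KM}; we include a short proof because we must work without the square-Dini condition. The encoding of Diophantine equations by sines of one real variable is due to Richardson \cite{R}; see also Laczkovich \cite{L}. Their formulas contain nested sines, which our construction cannot produce. Section 2 gives a version without them, using the iterated cubes of Mills \cite{Mi}. Undecidability is known for the {\it existence} of solutions of various differential equations \cite{Ad}, \cite{DL}. It is also known for the stability of equilibria of nonlinear ordinary differential equations: see \cite{CD} for elementary vector fields, and the recent solutions of Arnold's problem by Korda \cite{K} and by Shevchenko, Liu, and Liu \cite{SLL} for polynomial ones. We do not use these results, and we know of no earlier undecidability theorem for the regularity of solutions of (\ref{eq}).

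Our theorems do not exclude characterizations of differentiability that are not effective. The modulus of continuity in Theorem \ref{th:1} is far from square-Dini, and we leave open whether the problem is decidable for square-Dini coefficients in $\cE$. We also leave open the case $n=2$ of Theorem \ref{th:1} and the cases $n\leq4$ of Theorem \ref{th:2}.

\section{A Dynamical System for the Mean Gradient}

In this section we work in $\RR^d$, $d\geq3$, and $c$ denotes constants that depend only on $d$. A slashed integral is a mean value, and $\|g\|_r$ is the square root of the mean of $|g|^2$ over $B_r$. We write $a\otimes b$ for the matrix $ab^t$. Let
\begin{equation}\label{def:R}
R(r)=\meanint_{S^{d-1}}\bigl(I-d\,\theta\otimes\theta\bigr)A(r\theta)\,ds_\theta,
\end{equation}
which up to transposition is the matrix introduced in \cite{MM1}.

Put $r_k=2^{-k}r_0$. Suppose that $u\in H^1(B_{r_0})$ solves $\dv(A\nabla u+g)=0$, and that for all $k\geq0$
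\begin{equation}\label{hyp}
|A-I|\leq\om_k\ \hbox{in}\ B_{r_k},\qquad \tfrac34\,\om_k\leq\om_{k+1}\leq\om_k\leq\e_0,\qquad \|g\|_{r_k}\leq G\,(3/4)^k.
\end{equation}
Let $p_k$ be the mean of $\nabla u$ over $B_{r_k}$, and set
\[
X_k=\|\nabla u-p_k\|_{r_k},\qquad H_k=\bigl(G+(X_0-2\om_0|p_0|)_+\bigr)(3/4)^k.
\]

\begin{proposition}\label{pr:1}
If $\e_0=\e_0(d)$ is small enough, there are vectors $\phi_k$, depending linearly on $(u,g)$, such that
\begin{gather}
X_k+|p_{k+1}-p_k|+|\phi_k-p_k|\leq c\,(\om_k|p_k|+H_k),\label{est:1}\\
\|\nabla u\|_{r_k}\leq c\,(|\phi_k|+H_k),\qquad |\phi_k|\leq c\,(\|\nabla u\|_{r_k}+H_k),\label{est:2}\\
\Bigl|\phi_{k+1}-\phi_k+\int_{r_{k+1}}^{r_k}R(r)\,\phi_k\,\frac{dr}{r}\Bigr|\leq c\,(\om_k^2\,|\phi_k|+H_k).\label{est:3}
\end{gather}
If $g=0$ and $u=p\cdot x$ on $\del B_{r_0}$, then $H_k=0$. In this case the linear maps $p\mapsto p_k$ and $p\mapsto\phi_k$ have inverses of norm at most $(5/4)^{k+1}$.
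\end{proposition}

\noindent{\bf Proof.}
Let $f=(A-I)\nabla u+g$, so that $\dv(\nabla u+f)=0$. Let $u^*$ be harmonic in $B_{r_k}$ with the boundary values of $u$. Then $\|\nabla u-\nabla u^*\|_{r_k}\leq\|f\|_{r_k}$, and $\|\nabla u^*-p_k\|_{r_k}\leq X_k$ by Dirichlet's principle. The harmonic vector field $\nabla u^*-p_k$ has mean zero, so it vanishes at the origin and $\|\nabla u^*-p_k\|_{r_{k+1}}\leq X_k/2$. With $c_0=2^{d/2}$ this gives
\[
X_{k+1}\leq\tfrac12X_k+c_0\|f\|_{r_k},\qquad |p_{k+1}-p_k|\leq c_0\|f\|_{r_k}.
\]
Put $Y_k=\om_k|p_k|+H_k$ and assume $18c_0\e_0\leq1$. We claim that $X_k\leq12c_0Y_k$. This is clear for $k=0$. If it holds for some $k$, then
\[
\|f\|_{r_k}\leq Y_k+\om_kX_k\leq2Y_k,\qquad X_{k+1}\leq8c_0Y_k,\qquad Y_{k+1}\geq\tfrac34(1-2c_0\e_0)Y_k\geq\tfrac23Y_k,
\]
so it holds for $k+1$. Now define
\[
\phi_k=p_k+\frac1d\ \meanint_{B_{r_k}}f\,dx.
\]
We have proved (\ref{est:1}), and (\ref{est:2}) follows when $\e_0$ is small.

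To obtain (\ref{est:3}), test the equation in $B_{r_k}$ with the functions
\[
x_i\bigl(\min(r_{k+1}^{-d},|x|^{-d})-r_k^{-d}\bigr),\qquad i=1,\dots,d.
\]
Since $x_i|x|^{-d}$ is harmonic, the integral of $\nabla u\cdot\nabla(x_i|x|^{-d})$ over the annulus $r_{k+1}<|x|<r_k$ equals the $i$-th component of $(d-1)|B_1|(p_{k+1}-p_k)$. Collecting terms, we arrive at the identity
\[
\phi_{k+1}-\phi_k=-\int_{r_{k+1}}^{r_k}\meanint_{S^{d-1}}(I-d\,\theta\otimes\theta)f(r\theta)\,ds_\theta\,\frac{dr}{r}.
\]
By (\ref{est:1}) and (\ref{est:2}), $\|f-(A-I)\phi_k\|_{r_k}\leq c\,(\om_k^2|\phi_k|+H_k)$. As $I-d\,\theta\otimes\theta$ has mean zero, (\ref{est:3}) follows.

Finally, let $g=0$ and $u=p\cdot x$ on $\del B_{r_0}$. Then $p_0=p$ and $X_0\leq\|f\|_{r_0}\leq\om_0(|p|+X_0)$, so $H_k=0$. For small $\e_0$, (\ref{est:1}) shows that $|p_{k+1}|$ and $|\phi_k|$ are both at least $\frac45|p_k|$.
\hfill$\Box$

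\medskip
The systems that we shall meet are nearly diagonal. Write $\phi=(\phi^1,\phi')\in\RR\times\RR^{d-1}$ and $\zeta_k=|\phi_k^1|-|\phi_k'|$.

\begin{lemma}\label{le:1}
Suppose that $\eta_k,h_k\geq0$ and
\begin{equation}\label{rec}
|\phi_{k+1}-(I+D_k)\phi_k|\leq\eta_k|\phi_k|+h_k,
\end{equation}
where $D_k$ is a diagonal matrix whose first diagonal entry is $\lambda_k\geq-1$ and whose other diagonal entries lie in $[-1,-2\eta_k]$.

(a) If $\lambda_k\leq-2\eta_k$, then $|\phi_{k+1}|\leq(1-\eta_k)|\phi_k|+h_k$.

(b) If $\lambda_k\geq5\eta_k$ and $\zeta_k\geq0$, then $\zeta_{k+1}\geq(1+\eta_k)\zeta_k-2h_k$.
\end{lemma}

\noindent{\bf Proof.}
In case (a) the norm of $I+D_k$ is at most $1-2\eta_k$. In case (b) we have $|\phi_k|\leq2|\phi_k^1|$, so $\zeta_{k+1}\geq\zeta_k+5\eta_k|\phi^1_k|-2(2\eta_k|\phi_k^1|+h_k)$.
\hfill$\Box$

\section{Diophantine Equations and Trigonometric Sums}

Let $P\in\ZZ[m_1,\dots,m_s]$ have degree at most $\de$, where $\de\geq1$. The polynomial
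\[
Q(I_0,\dots,I_s)=P(I_1-I_0^3,\dots,I_s-I_{s-1}^3)
\]
has degree at most $3\de$. Put $L=3^{s+1}\de+1$, and let $\Theta$ be the Taylor polynomial of order $L$ of the arcsine. It has rational coefficients, and $|\Theta(t)-\arcsin t|\leq|t|^L$ for $|t|\leq1/2$. Define
\[
\Phi(\alpha,\alpha',\tau)=\tau^2\sum_{j=0}^s\sin^2(\alpha\tau^{3^j})+\bigl[(\alpha')^{3\de}\,Q(\widetilde I_0,\dots,\widetilde I_s)\bigr]^2,
\]
where
\[
\widetilde I_j=\tau^{3^j}-\frac{1}{2\alpha'}\,\Theta\bigl(\sin(2\alpha\tau^{3^j})\bigr).
\]
Then $\Phi\geq0$, and $\Phi$ is a polynomial with rational coefficients in $\alpha'$, $\tau$, and the sines that appear. Let $F(\tau)=\Phi(\pi,\pi,\tau)$.

\begin{proposition}\label{pr:2}
(a) If $P$ has no integer zero, then $F(\tau)\geq1$ for $\tau\geq\tau_0$, where $\tau_0$ can be computed from $P$.

(b) If $P$ has an integer zero, then $F(\tau_\nu)\to0$ for some sequence $\tau_\nu\to\infty$.
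\end{proposition}

\noindent{\bf Proof.}
Take $\alpha=\alpha'=\pi$ and $\tau\geq13$. Suppose that there are integers $I_j$ with
\begin{equation}\label{near}
|\tau^{3^j}-I_j|\leq1/\tau\quad\hbox{for}\ j=0,\dots,s.
\end{equation}
Then $\arcsin(\sin(2\pi\tau^{3^j}))=2\pi(\tau^{3^j}-I_j)$, so $|\widetilde I_j-I_j|\leq(2\pi/\tau)^L$. By the choice of $L$,
\begin{equation}\label{QQ}
|Q(\widetilde I)-Q(I)|\leq C/\tau,
\end{equation}
with $C$ computable from $P$. If $F(\tau)<1$, then (\ref{near}) holds for the nearest integers, and $|Q(\widetilde I)|<1/2$. When $\tau\geq2C$, the integer $Q(I)$ must then vanish. This proves (a).

If $P(m)=0$, take a large integer $\nu$ and put $I_0=\nu$, $I_j=I_{j-1}^3+m_j$, and $\tau_\nu=I_s^{1/3^s}$. Taking cube roots successively, we find $\tau_\nu^{3^j}=I_j+O(\nu^{-2})$ for $j=s,s-1,\dots,0$. Since $\tau_\nu\sim\nu$ and $Q(I)=0$, (\ref{QQ}) gives $F(\tau_\nu)=O(\nu^{-2})$.
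\hfill$\Box$

\medskip
For Theorem \ref{th:2} we need a variant in two variables. It does not contain $\pi$, and its phases are linear in one of the variables.

\begin{proposition}\label{pr:3}
There is an integer $J=J(s,\de)$ with the following property. From $P$ one can compute a rational $b_0>0$ and polynomials $\xi_j\in\QQ(i)[b]$ and $\beta_j,a\in\ZZ[b]$, all vanishing at $b=0$ and with $a(b)\geq0$ for $b\geq0$, such that
\[
E(T,b)=\sum_{j=1}^J\xi_j(b)\,e^{i\beta_j(b)T}-a(b)\,T
\]
is real, and

(a) if $P$ has no integer zero, then $E(T,b)\leq0$ for $T\geq0$ and $0\leq b\leq b_0$;

(b) if $P$ has an integer zero, then $e^{T_\nu}E(T_\nu,b_\nu)\to\infty$ for some sequences $T_\nu\to\infty$ and $b_\nu\to0^+$.
\end{proposition}

\noindent{\bf Proof.}
Choose an integer $l\geq3$ such that the first derivatives of $\Phi$ in $\alpha$ and $\alpha'$ are $O(\tau^{l-1})$ as $\tau\to\infty$, for $\alpha,\alpha'\in[2,4]$. Put $\alpha'=\tau^l\sin(\alpha\tau^{-l})$ and
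\[
F^*(\alpha,\tau)=\Phi(\alpha,\alpha',\tau)+\tau^{2l}\sin^2\alpha+(\alpha'-3)^2+\alpha/\tau.
\]
Suppose that $\alpha\geq0$, $\tau\geq2$, and $F^*<1/2$. The last term shows that $\alpha<\tau$, whence $|\alpha-\alpha'|\leq\tau^{3-2l}\leq\tau^{-l}$. The third term now gives $\alpha,\alpha'\in[2,4]$, and the second gives $|\alpha-\pi|\leq2\tau^{-l}$. Thus $F(\tau)\leq\frac12+C/\tau$ with a computable $C$. So there is a computable integer $\tau_1\geq\tau_0$ such that
\begin{equation}\label{impl}
\alpha\geq0,\quad\tau\geq\tau_1,\quad F^*(\alpha,\tau)<1/2\quad\Rightarrow\quad F(\tau)<1.
\end{equation}
On the other hand, if $\tau_\nu\to\infty$ and $F(\tau_\nu)\to0$, then $F^*(\pi,\tau_\nu)\to(\pi-3)^2<1/4$.

Let $D=3^s+1$, $b_0=1/\tau_1$, and
\[
E(T,b)=b^K\bigl(\tfrac12-F^*(Tb^D,1/b)\bigr).
\]
The argument of every sine is an integer multiple of $T$ times a positive power of $b$. If we expand the sines in exponentials and take the integer $K$ large, then $E$ has the required form, with $a(b)=b^{K+D+1}$. The number of terms is bounded in terms of $s$ and $\de$, and we add zero terms to make it equal to $J$. Part (a) follows from (\ref{impl}) and Proposition \ref{pr:2}. For (b), take $b_\nu=1/\tau_\nu$ and $T_\nu=\pi\tau_\nu^D$, so that $E(T_\nu,b_\nu)\geq\tau_\nu^{-K}/4$ for large $\nu$.
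\hfill$\Box$

\section{Twisted Operators of Gilbarg-Serrin Type}

We now construct an operator with rational coefficients whose growth rate is a given trigonometric sum. Fix $d\geq3$ and $J\geq1$. In this section $C$, and the constants implied by $O(\cdot)$, depend only on $d$ and $J$. The parameters of the construction are real numbers $\rho,a,\beta_1,\dots,\beta_J$ and complex numbers $\xi_1,\dots,\xi_J$ with
\[
0<\rho<1/2,\qquad 0\leq a\leq1,\qquad|\beta_j|\leq1,\qquad|\xi_1|+\dots+|\xi_J|\leq1.
\]
We set
\begin{equation}\label{def:E}
T=\log(1/\rho),\qquad Z=\sum_{j=1}^J\xi_j\,e^{i\beta_jT},\qquad E=Z-aT,
\end{equation}
and we assume that $Z$ is real. We also put $\beta_0=0$, $\xi_0=1$, $\si_j=\rho^{10j+10}$, and $M=40J+42$.

For $y\in\RR^d\backslash\{0\}$ let $\theta=y/|y|$, $w=\theta_1+i\theta_2$, and $\si=|w|^2$. Let $\Om$ be the matrix with $\Om y=(-y_2,y_1,0,\dots,0)$. The {\it twist} is the map
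\begin{equation}\label{twist}
\Psi(y)=e^{\psi(\si)\Om}\,y,\qquad
\psi(\si)=\frac12\sum_{j=1}^J(\beta_j-\beta_{j-1})\log\frac{\si+\rho^{10j+5}}{\si+\rho^{10j+6}}.
\end{equation}
It multiplies $w$ by $e^{i\psi(\si)}$, so it preserves each sphere about $0$ together with its surface measure. Its derivative is
\[
D\Psi=e^{\psi\Om}(I+N),\qquad N=\psi'(\si)\,\Om y\otimes\nabla\si.
\]
Since $\nabla\si$ is orthogonal to $y$ and to $\Om y$, we have $N\theta=0$, $N^2=0$, and $\det D\Psi=1$. Next let $W=\rho^MV$, where
\[
V=\frac{24}{d-2}\sum_{j=0}^J\frac{\si_j\,{\rm Re}(\xi_j\overline w^{\,2})}{(\si+\si_j)^4}-d(1+\rho)-\frac{4a}{d-2}\left(\frac1{(\si+\rho^4)^2}-\frac1{(\si+\rho^3)^2}\right).
\]
Our basic coefficient matrix is
\begin{equation}\label{def:A}
\cA(y)=(I-N)(I-N)^t+W(\theta)\,\theta\otimes\theta.
\end{equation}
It involves $\psi'$ but not $\psi$. Hence {\it its entries are rational functions over $\QQ$ of $y,\rho,a,\beta_j,{\rm Re}\,\xi_j,{\rm Im}\,\xi_j$}, with no poles for $y\neq0$ and $\rho>0$. The change of variables $\Psi$ transforms $\dv(\cA\nabla\,\cdot\,)$ into $\dv(\widetilde\cA\nabla\,\cdot\,)$, where
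\begin{equation}\label{untwisted}
\widetilde\cA(\Psi(y))=D\Psi\,\cA\,D\Psi^t=I+W(\theta)\,\Psi(\theta)\otimes\Psi(\theta).
\end{equation}
This matrix has the form (\ref{GS}).

\begin{proposition}\label{pr:4}
(a) We have
\[
|N|\leq C\max_j|\beta_j|,\qquad|W|\leq C\rho^{M/2+1},\qquad|\nabla\cA|\leq C\rho^{-M}|y|^{-1}.
\]
Every derivative of $\cA$ with respect to $\log\rho,a,\beta_j,{\rm Re}\,\xi_j,{\rm Im}\,\xi_j$ is bounded by a constant depending only on $d$, $J$, and its order.

(b) The matrix (\ref{def:R}) formed from $\widetilde\cA$ is
\begin{equation}\label{R=}
\widetilde R=-(d-1)\rho^M\bigl[\diag(E-\rho,\mu_2,\dots,\mu_d)+O(\rho^2)\bigr],\quad\hbox{with}\ \mu_2,\dots,\mu_d\leq-1.
\end{equation}
\end{proposition}

\noindent{\bf Proof.}
We have $|\Om y|\,|\nabla\si|\leq2\si$, and $\si\psi'(\si)$ is a combination of the bounded functions $\si/(\si+\rho^l)$ with coefficients $\pm\frac12(\beta_j-\beta_{j-1})$. This bounds $N$. The bound for $W$ follows from $|V|\leq C\si_J^{-2}$, and both $|y||\nabla N|$ and $|y||\nabla V|$ are at most $C\si_J^{-4}\leq C\rho^{-M}$. The operator $\rho\,\del_\rho$ multiplies $(\si+\rho^l)^{-1}$ by $-l\rho^l/(\si+\rho^l)$, and this factor is bounded together with all its derivatives in $\log\rho$. The remaining parameters enter polynomially. This proves (a).

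By (\ref{untwisted}), $\widetilde R=-(d-1)\rho^M\cM$, where
\[
\cM=\meanint_{S^{d-1}}V(\theta)\,\Psi(\theta)\otimes\Psi(\theta)\,ds_\theta.
\]
Under the normalized surface measure, $\arg w$ is uniformly distributed and independent of $(\theta_3,\dots,\theta_d)$, while $\si$ has density $\frac{d-2}2(1-\si)^{(d-4)/2}$ on $(0,1)$. By parity, the off-diagonal entries of $\cM$ other than $\cM_{12}=\cM_{21}$ vanish. The sum over $j$ in $V$ does not contribute to $\cM_{kk}$ for $k\geq3$, and the rest of $V$ is at most $-d$. So $\mu_k:=\cM_{kk}\leq-1$ for $k\geq3$.

It remains to compute the upper $2\times2$ block. First,
\[
\begin{aligned}
\cM_{11}-\cM_{22}+2i\cM_{12}&=\meanint_{S^{d-1}}Ve^{2i\psi}w^2\,ds_\theta\\
&=2\sum_{j=0}^J\xi_j\int_0^1\frac{3\si_j\si^2}{(\si+\si_j)^4}\,e^{2i\psi(\si)}(1-\si)^{(d-4)/2}\,d\si.
\end{aligned}
\]
The fraction is the derivative of $(\si/(\si+\si_j))^3$. It is therefore a probability density on $(0,\infty)$ with mass $O(\rho^2)$ outside the interval $[\rho^2\si_j,\rho^{-2}\si_j]$, and it is $O(\rho^2)$ pointwise for $\si\geq1/2$. On that interval the $k$-th logarithm in (\ref{twist}) equals $T+O(\rho^2)$ if $k\leq j$, and $O(\rho^2)$ if $k>j$. So $2\psi=\beta_jT+O(\rho^2)$ there, and
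\begin{equation}\label{M1}
\cM_{11}-\cM_{22}+2i\cM_{12}=2(1+Z)+O(\rho^2).
\end{equation}
Second,
\[
\cM_{11}+\cM_{22}=\meanint_{S^{d-1}}V\si\,ds_\theta=-2(1+\rho)-2a\int_0^1q(\si)(1-\si)^{(d-4)/2}\,d\si,
\]
where $q(\si)=\si(\si+\rho^4)^{-2}-\si(\si+\rho^3)^{-2}$. Direct integration gives $\int_0^\infty q\,d\si=T$. Also $0\leq q\leq\min(\si^{-1},2\rho^3\si^{-2})$, so the integral above is $T+O(\rho^3T)$. Thus
\begin{equation}\label{M2}
\cM_{11}+\cM_{22}=-2(1+\rho+aT)+O(\rho^2).
\end{equation}
Since $Z$ is real, (\ref{M1}) and (\ref{M2}) yield (\ref{R=}) with $\mu_2=-2-Z-\rho-aT\leq-1$.
\hfill$\Box$

\section{Proof of Theorem 1}

Expanding the sines in exponentials, write
\[
\tfrac12-F(\tau)=\sum_{j=1}^Jq_j(\tau)\,e^{i\pi\chi_j(\tau)},\qquad q_j\in\QQ(\pi,i)[\tau],\quad\chi_j\in\ZZ[\tau],
\]
and let $K$ be an integer exceeding the degrees of all the $q_j$. We define $A(x)$ to be the matrix (\ref{def:A}) with $d=n$, $y=x$, and the following parameters, which depend on $r=|x|$:
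\begin{equation}\label{param}
\rho=\frac1{\ell_2},\qquad\beta_j=\frac{\pi\chi_j(\ell_4)}{\ell_3},\qquad\xi_j=\frac{q_j(\ell_4)}{\ell_4^K},\qquad a=0.
\end{equation}
The entries of $A$ belong to $\cE$ and can be computed from $P$. All the parameters tend to zero with $r$, so they are admissible for small $r$, and $A(x)\to I$ by Proposition \ref{pr:4}(a). Since $T=\ell_3$, (\ref{def:E}) becomes
\begin{equation}\label{E(r)}
E=Z=\ell_4^{-K}\bigl(\tfrac12-F(\ell_4)\bigr).
\end{equation}
We take $U=B_{r_0}$ with $r_0$ sufficiently small. Constants in this section may depend on $P$.

Let us first remove the twist. Define $\Psi$ by (\ref{twist}), using the parameters (\ref{param}) on the sphere of radius $r$. We have $|r\,\del_r\log\rho|=(\ell_1\ell_2)^{-1}$ and $|r\,\del_r\ell_4|=(\ell_1\ell_2\ell_3)^{-1}$, so $|r\,\del_r\psi|\leq C/\ell_1$ and
\[
D\Psi=e^{\psi\Om}\bigl(I+N+O(1/\ell_1)\bigr).
\]
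Thus $\Psi$ is a bi-Lipschitz map of $U$ onto itself that preserves $|x|$ and Lebesgue measure. A function $u$ solves (\ref{eq}) if and only if $\tilde u=u\circ\Psi^{-1}$ solves $\dv(\widetilde A\nabla\tilde u)=0$, where on each sphere $\widetilde A=\widetilde\cA+O(1/\ell_1)$. Moreover $\|\nabla u\|_r$ and $\|\nabla\tilde u\|_r$ are comparable.

Note that $1/\ell_1$ tends to zero faster than any power of $\rho$. Let $\rho_k$ be the value of $\rho$ at $r_k$, so that $\rho_{k+1}/\rho_k$ is close to $1$. We may apply Proposition \ref{pr:1} to $\tilde u$ with $g=0$ and $\om_k=C\rho_k^{M/2+1}$. The errors in (\ref{est:3}) and (\ref{R=}) add up to at most $C\rho_k^{M+2}|\phi_k|+cH_k$. Hence (\ref{rec}) holds with
\[
\eta_k=\tfrac12\rho_k^{M+1},\qquad h_k=cH_k,\qquad D_k=(n-1)\int_{r_{k+1}}^{r_k}\rho^M\diag(E-\rho,\mu_2,\dots,\mu_n)\,\frac{dr}r.
\]
The entries of $D_k$ are small. Since $(n-1)\log2>1$, we also have
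\[
(n-1)\int_{r_{k+1}}^{r_k}\rho^{M+1}\,\frac{dr}{r}\geq2\eta_k.
\]
So the hypothesis on $D_k$ in Lemma \ref{le:1}(a) holds if $E\leq0$ on $[r_{k+1},r_k]$, and that in Lemma \ref{le:1}(b) holds if $E\geq4\rho$ there. Observe that $\eta_k\sim\frac12(\log k)^{-M-1}$ as $k\to\infty$.

Suppose that $P$ has no integer zero, and let $u$ be a solution near the origin. After decreasing $r_0$, we have $u\in H^1(B_{r_0})$, and $E\leq0$ for $r\leq r_0$ by Proposition \ref{pr:2}(a). Then $|\phi_{k+1}|\leq(1-\eta_k)|\phi_k|+O((3/4)^k)$. Since $k\eta_k\to\infty$, it follows that $|\phi_k|=O(1/k)$, and (\ref{est:2}) gives $\|\nabla u\|_r=O(1/\ell_1)$. By Proposition \ref{pr:4}(a), $|\nabla A|\leq C\rho^{-M}/|x|$. The interior gradient estimate for Lipschitz coefficients, applied on the ball with center $x$ and radius $\rho^M|x|/2$, now yields
\[
|\nabla u(x)|\leq C\rho^{-Mn/2}\,\|\nabla u\|_{2|x|}=O\bigl(\ell_2^{Mn/2}/\ell_1\bigr)\to0\quad\hbox{as}\ x\to0.
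\]
Solutions are smooth away from the origin, so this proves (a).

Now suppose that $P$ has an integer zero, and take $\tau_\nu$ from Proposition \ref{pr:2}(b). For large $\nu$, choose $k$ so that $\ell_4$ takes the value $\tau_\nu$ on $[r_{k+1},r_k]$. On the much longer interval $[r_{k^2},r_k]$ the function $\ell_3$ varies by at most $1$, so $\ell_4=\tau_\nu+O(e^{-\tau_\nu})$ there. Since $F'$ has polynomial growth, $F(\ell_4)\leq1/4$ throughout this interval. By (\ref{E(r)}), $E\geq\ell_4^{-K}/4\geq4\rho$ on it.

Consider the solutions $\tilde u$ with boundary values $p\cdot x$ on $\del U$, for which $h_j=0$ for all $j$. By Proposition \ref{pr:1} there is a unit vector $p$ such that $\phi_k'=0$ and $\zeta_k\geq(4/5)^{k+1}$. Applying Lemma \ref{le:1}(b) repeatedly, we obtain
\[
|\phi_{k^2}|\geq(4/5)^{k+1}\prod_{j=k}^{k^2-1}(1+\eta_j)\geq(4/5)^{k+1}\exp\bigl(C^{-1}k^2(\log k)^{-M-1}\bigr),
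\]
which tends to infinity with $\nu$. So the linear maps $p\mapsto\phi_j$ are not uniformly bounded, and there is a coordinate vector $p$ for which the sequence $\phi_j$ is unbounded. By (\ref{est:2}), $\|\nabla u\|_r$ is unbounded for the corresponding solution $u$. Caccioppoli's inequality $\|\nabla u\|_r\leq Cr^{-1}\|u-u(0)\|_{2r}$ completes the proof of (b).
\hfill$\Box$

\section{Proof of Theorem 2}

Write $x=(y,z)\in\RR^3\times\RR^{n-3}$, so that $\Sigma=\{y=0\}$. We use the construction of Section 3 with $d=3$ in the variable $y$, and let the parameters vary along $\Sigma$. Take $J$ and the polynomials $\xi_j,\beta_j,a$ from Proposition \ref{pr:3}.

We choose three positive rational numbers in turn. The first, $\kappa\leq\e/2$, is sufficiently small in terms of $n$. The second, $\e_1$, is sufficiently small in terms of $n$, $\kappa$, and $J$. These two do not depend on $P$, and are constants of the algorithm. The third, $\e_2\leq b_0$, is computed from $P$ so that $a+\sum_j(|\xi_j|+|\beta_j|)\leq\e_1$ on $[0,\e_2]$. Put
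\[
\rho=\e_1|x|^2,\qquad b=\e_2\,z_1^2/|x|^2,
\]
let $\cA$ be the matrix (\ref{def:A}) with parameters $\rho,a(b),\beta_j(b),\xi_j(b)$, and define
\begin{equation}\label{def:A2}
A(x)=A^*(x)+\begin{pmatrix}\cA-I&0\\0&0\end{pmatrix},\qquad A^*(x)=I-\kappa\,\frac{x\otimes x}{|x|^2}.
\end{equation}
The role of $A^*$ is to make the gradient decay at the origin. The entries of $A$ lie in $\QQ(x)$, and Proposition \ref{pr:4}(a) shows that in $B_1\backslash\Sigma$
\begin{equation}\label{bounds}
|A-A^*|\leq C_J\,\e_1\leq\kappa,\qquad|D_z^mA|\leq C_m|x|^{-m},\qquad|\nabla A|\leq C\rho^{-M}|y|^{-1}.
\end{equation}
In particular $|A-I|\leq2\kappa\leq\e$. Here and below $C_J$ depends only on $J$, and $c$ only on $n$. The constants $C$ and $C_m$ may depend on $P$, but not on the solution or on the point considered.

Near a point of $\Sigma\backslash\{0\}$, the equation reduces to one in three variables. In the following lemma, which is proved in the Appendix, $\|\cdot\|_r$ refers to the ball $|y|<r$ of $\RR^3$.

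\begin{lemma}\label{le:2}
Let $x_0=(0,z_0)$, $0<8r_0\leq|z_0|$, and $B_{4r_0}(x_0)\subset B_1$. Let $u\in H^1(B_{4r_0}(x_0))$ solve (\ref{eq}), and let $\Lambda^2$ be the mean of $|\nabla u|^2$ over this ball.

(a) $\nabla_zu$ is continuous and bounded by $C\Lambda$ for $|y|<r_0$, $|z-z_0|<r_0$.

(b) $\|\nabla_yu(\cdot,z)-\nabla_yu(\cdot,z_0)\|_r\leq C\Lambda\,(r/r_0)^{1/2}$ whenever $|z-z_0|\leq r\leq r_0$.

(c) The function $v=u(\cdot,z_0)$ satisfies $\|\nabla v\|_{r_0}\leq C\Lambda$ and $\dv(\cA_0\nabla v+g)=0$ for $|y|<r_0$. Here $\cA_0$ is $\cA$ with the parameters frozen at $x_0$, and $\|g\|_r\leq C\Lambda\,(r/r_0)^{1/2}$ for $r\leq r_0$.
\end{lemma}

In this situation let $\Psi$ be the twist with the parameters frozen at $x_0$. Apply Proposition \ref{pr:1} to $\tilde v=v\circ\Psi^{-1}$, with $\om_k=C_J\rho^{M/2+1}$ and $G=C\Lambda$; this is possible because $2^{-1/2}<3/4$. Since $\rho\leq\e_1$ is small in terms of $J$, (\ref{est:3}) and (\ref{R=}) show that (\ref{rec}) holds with
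\begin{equation}\label{rec2}
\begin{gathered}
\eta_k=\eta=\tfrac12\rho^{M+1},\qquad h_k=C\Lambda\,(3/4)^k,\\
D_k=(2\log2)\,\rho^M\diag(E-\rho,\mu_2,\mu_3).
\end{gathered}
\end{equation}
Here $E=E(T,b)$ is the function of Proposition \ref{pr:3}, and $\rho$, $T=\log(1/\rho)$, and $b$ are evaluated at $x_0$.

\smallskip
{\it Proof of (a).} Suppose that $P$ has no integer zero, so that $E\leq0$. Solutions are smooth off $\Sigma$. Lemma \ref{le:1}(a) and (\ref{rec2}) give $|\phi_k|\leq C\Lambda(1-\eta)^k$, and hence
\begin{equation}\label{slice}
\|\nabla_yu(\cdot,z_0)\|_r\leq C\Lambda\,(r/r_0)^\eta\quad\hbox{for}\ 0<r\leq r_0.
\end{equation}
Let $x=(y,z)\notin\Sigma$ approach a point of $\Sigma\backslash\{0\}$ near which $u$ is a solution. Near that point we may use (\ref{slice}) on every slice with a fixed $r_0$, with $\Lambda$ bounded, and with $\eta$ bounded below. Thus the mean of $|\nabla_yu|^2$ over $B_{|y|/2}(x)$ tends to zero, while that of $|\nabla u|^2$ stays bounded by Lemma \ref{le:2}(a). By (\ref{bounds}) and the Schauder estimate, the scale-invariant $C^{1/2}$ norm of $\nabla u$ on $B_{|y|/4}(x)$ stays bounded. It follows that $\nabla_yu(x)\to0$. Since $\nabla_zu$ is continuous, $u$ is $C^1$ away from the origin.

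Now let $u$ be a solution near the origin. Define $\gamma>0$ by
\[
(1-\kappa)\,\lambda(\lambda+n-2)=n-1,\qquad\lambda=1+2\gamma.
\]
By separation of variables, a solution of $\dv(A^*\nabla u^*)=0$ in $B_t$ is a constant plus a series of terms, each a spherical harmonic times a power of $|x|$ with exponent at least $\lambda$. Its Dirichlet integral over $B_r$ is therefore at most $(r/t)^{n+4\gamma}$ times that over $B_t$. Taking $u^*=u$ on $\del B_t$ and using the first inequality in (\ref{bounds}), we obtain
\[
\int_{B_r}|\nabla u|^2\,dx\leq c\,\bigl((r/t)^{n+4\gamma}+C_J^2\e_1^2\bigr)\int_{B_t}|\nabla u|^2\,dx\quad\hbox{for}\ r<t.
\]
For small $\e_1$, the standard iteration lemma (\cite{G}, Ch.\ III, Lemma 2.1) shows that the mean of $|\nabla u|^2$ over $B_r$ is $O(r^{2\gamma})$. We claim that for $x=(y,z)\notin\Sigma$,
\begin{equation}\label{whitney}
\meanint_{B_{|y|/2}(x)}|\nabla u|^2=O(|x|^{2\gamma})\quad\hbox{as}\ x\to0.
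\end{equation}
This is immediate if $|y|\geq|x|/100$. Otherwise, apply (\ref{slice}) and Lemma \ref{le:2}(a) with $r_0=|x|/10$ to each $z_0$ with $|z_0-z|<|y|/2$. In each case $\Lambda=O(|x|^\gamma)$, and (\ref{whitney}) follows by integration in $z_0$.

On $B_{|y|/2}(x)$ the matrix $A^*$ has Lipschitz constant at most $c/|y|$, and $A$ is within $C_J\e_1$ of it. If $\e_1$ is small, the interior $W^{1,p}$ estimate (\cite{Me}, \cite{CP}) therefore holds there with $p=4Mn/\gamma$. So the $L^p$ mean of $|\nabla u|$ over $B_{|y|/4}(x)$ is $O(|x|^\gamma)$. By H\"older's inequality, its $L^2$ mean over the concentric ball of radius $\rho^M|y|$ is
\[
O(\rho^{-Mn/p}|x|^\gamma)=O(|x|^{\gamma/2}).
\]
On this last ball, (\ref{bounds}) allows us to use the gradient estimate for Lipschitz coefficients. We conclude that $|\nabla u(x)|=O(|x|^{\gamma/2})$, which proves (a).

\smallskip
{\it Proof of (b).} Suppose that $P$ has an integer zero. Since $n-3\geq2$, the values of $|z|$ and $z_1^2/|z|^2$ can be prescribed independently. Proposition \ref{pr:3}(b) then provides points $x_\nu\in\Sigma\cap B_{1/4}$, different from $0$ and tending to $0$, at which $E\geq4\rho$. Fix one of them, call it $x_0=(0,z_0)$, and let $r_0$ be a power of $2$ with $8r_0\leq|z_0|$.

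We first apply Proposition \ref{pr:1} in $\RR^n$, on the ball $B_{1/2}(x_0)$, with every $\om_j$ equal to $2\kappa$. For each $k$ it provides a solution $u$ in this ball, with linear boundary values, whose gradient has mean $e_1=(1,0,\dots,0)$ over $B_{2r_k}(x_0)$. The $L^2$ mean of $|\nabla u-e_1|$ over $B_{2r_k}(x_0)$ is at most $c\kappa$, and $\Lambda=O((5/4)^k)$. In particular, $\Lambda\,(3/4)^k\to0$ as $k\to\infty$. By Lemma \ref{le:2}(b),
\[
\|\nabla v-e_1\|_{r_k}\leq c\kappa+o(1).
\]
We also have $\|D\Psi^{-1}-I\|_{r_k}\leq C_J\e_1^{1/2}$. Indeed $|N|\leq C_J\e_1$, and $|\psi|\leq C_J\rho$ outside the set $\si<\rho$, which occupies a fraction at most $\rho$ of each sphere. Thus $\|\nabla\tilde v-e_1\|_{r_k}\leq c\kappa+C_J\e_1^{1/2}+o(1)$.

Now return to the sequence $\phi_j$ associated with $\tilde v$. Since $\kappa$ and $\e_1$ are small, (\ref{est:1}) and (\ref{rec2}) allow us to fix $k$ so large that
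\[
|\phi_k-e_1|\leq\tfrac14\qquad\hbox{and}\qquad2\sum_{j\geq k}h_j\leq\tfrac14.
\]
The numbers $\zeta_j^*=\zeta_j-2\sum_{i\geq j}h_i$ then satisfy $\zeta_k^*\geq1/4$, and Lemma \ref{le:1}(b) gives $\zeta^*_{j+1}\geq(1+\eta)\zeta_j^*$ for all $j\geq k$, by induction. Hence $\|\nabla v\|_{r_j}\to\infty$. Using Lemma \ref{le:2}(b) once more, we see that the means of $|\nabla u|^2$ over the balls $B_r(x_0)$ are unbounded as $r\to0$.

This solution is defined in $B_{1/2}(x_0)\supset B_{1/4}$. So in the Hilbert space of solutions in $H^1(B_{1/4})$, those for which the means of $|\nabla u|^2$ over small balls centered at $x_\nu$ are bounded form a proper $F_\si$ subspace. Such a subspace is of the first category. By Baire's theorem some solution belongs to none of these subspaces, and by Caccioppoli's inequality it is not Lipschitz continuous at any $x_\nu$.
\hfill$\Box$

\section{Proof of Corollaries}

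By the theorem of Davis, Putnam, Robinson, and Matiyasevich \cite{Ma}, there is a polynomial $P(e,m_1,\dots,m_s)$ with integer coefficients for which the set $\mathcal K$ of $e\in\mathbb N$ such that $P(e,\cdot)$ has an integer zero is recursively enumerable but not recursive. The polynomials $P(e,\cdot)$ have a fixed number of variables and bounded degree. So either theorem gives a computable sequence of matrices $A_e$ such that all solutions are $C^1$ if $e\notin\mathcal K$, and $A_e$ is not regular if $e\in\mathcal K$. An algorithm for regularity would decide membership in $\mathcal K$. Moreover, the set of $e$ for which $A_e$ satisfies a given verifiable sufficient condition is a recursively enumerable subset of $\mathbb N\backslash\mathcal K$, and so cannot be all of it. This proves Corollary \ref{cor:1}.

For Corollary \ref{cor:2} we use the fact \cite{DMR} that the Riemann hypothesis and the consistency of ZFC are each provably equivalent to the unsolvability of a specific Diophantine equation. We apply to these equations the explicit formulas (\ref{def:A}) and (\ref{param}). The assertion about unprovability is then G\"odel's second incompleteness theorem, since the proof of Theorem \ref{th:1} is carried out in ZFC.

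For Corollary \ref{cor:3}, take the matrix (\ref{def:A2}) with $P=m_1$, and consider the image of $S(A)\backslash\{0\}$ under the rational function $b$. It contains the numbers $b_\nu\to0^+$ for large $\nu$. On the other hand, suppose that $\tau=1/b$ is large and at distance at least $1/4$ from $\ZZ$. Then $F(\tau)\geq\tau^2\sin^2\pi\tau\geq1$, so $E\leq0$ by (\ref{impl}). The first paragraph of the proof of Theorem \ref{th:2}(a) is local, and shows that the image omits the numbers $1/(j+\frac12)$ for all large integers $j$. Thus the image has infinitely many connected components, and $S(A)$ is not globally subanalytic. Finally, Comte, Lion, and Rolin \cite{CLR} proved that the parameters for which the members of a globally subanalytic family have finite volume form a globally subanalytic set. Applying this to the regions under the graphs of $\Gamma(x,\cdot)$ gives the last assertion.
\hfill$\Box$

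\section{Appendix}

Here we prove Lemma \ref{le:2}. After a dilation we may assume that $r_0=1$. Then $|x|\geq4$ on $B_4(x_0)$, and (\ref{bounds}) gives $|D_z^mA|\leq C_m$ there. Taking difference quotients in $z$, we find that $D^m_zu\in H^1_{\rm loc}$ for every $m$, and that
\[
\dv(A\nabla D_z^mu)=\dv f_m,
\]
where $f_m$ is a combination, with bounded coefficients, of the $\nabla D_z^lu$ with $l<m$. Since $|A-I|\leq2\kappa$ and $\kappa$ is small in terms of $n$, Meyers' interior estimate \cite{Me} holds with exponent $6$. Combining it with Caccioppoli's inequality, we obtain by induction on $m$
\[
\|\nabla D_z^mu\|_{L^6(B_2(x_0))}\leq C_m\Lambda.
\]
By the Sobolev embedding theorem in the variable $z$, the map $z\mapsto\nabla u(\cdot,z)$ is smooth from $\{|z-z_0|\leq1\}$ into $L^6(|y|<1)$, and
\begin{equation}\label{L6}
\|\nabla u(\cdot,z)\|_{L^6(|y|<1)}+\|D_z\nabla u(\cdot,z)\|_{L^6(|y|<1)}\leq C\Lambda.
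\end{equation}
In $\RR^3$ we have $W^{1,6}\subset C^{1/2}$, and $\|f\|_r\leq Cr^{-1/2}\|f\|_{L^6}$. The first of these facts gives (a), and the second gives (b).

To prove (c), write $A\nabla u=(f^y,f^z)$ according to the splitting $x=(y,z)$. Both parts are smooth functions of $z$ with values in $L^6$. So the equation $\dv_yf^y+\dv_zf^z=0$ holds on every slice, and $\dv_zf^z(\cdot,z_0)$ has $L^6$ norm at most $C\Lambda$. The gradient of its Newtonian potential, less its value at $y=0$, is a vector field $g_1$ with
\[
\dv g_1=\dv_zf^z(\cdot,z_0),\qquad|g_1(y)|\leq C\Lambda\,|y|^{1/2}.
\]
On the slice $z=z_0$, (\ref{def:A2}) gives
\[
f^y=\cA_0\nabla v+g_2,\qquad g_2=(\cA-\cA_0)\nabla v-\kappa\,\frac{x\cdot\nabla u}{|x|^2}\,y.
\]
The values of $\log\rho$ and $b$ at $(y,z_0)$ differ from their values at $x_0$ by at most $C|y|$. Hence $|\cA-\cA_0|\leq C|y|$ by Proposition \ref{pr:4}(a), and $|g_2|\leq C|y||\nabla u|$. By (\ref{L6}), $\|g_2\|_r\leq C\Lambda\,r^{1/2}$. Thus (c) holds with $g=g_1+g_2$.
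\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{Ad} A. Adler, Some recursively unsolvable problems in analysis, {\it Proc. Amer. Math. Soc.} {\bf 22} (1969), 523--526.

\bibitem{CP} L. Caffarelli, I. Peral, On $W^{1,p}$ estimates for elliptic equations in divergence form, {\it Comm. Pure Appl. Math.} {\bf 51} (1998), 1--21.

\bibitem{CLR} G. Comte, J.-M. Lion, J.-P. Rolin, Nature log-analytique du volume des sous-analytiques, {\it Illinois J. Math.} {\bf 44} (2000), 884--888.

\bibitem{CD} N. da Costa, F. Doria, Undecidability and incompleteness in classical mechanics, {\it Internat. J. Theoret. Phys.} {\bf 30} (1991), 1041--1073.

\bibitem{DMR} M. Davis, Yu. Matiyasevich, J. Robinson, Hilbert's tenth problem. Diophantine equations: positive aspects of a negative solution, {\it Proc. Sympos. Pure Math.} {\bf 28} (1976), 323--378.

\bibitem{DG} E. De Giorgi, Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari, {\it Mem. Accad. Sci. Torino} (3) {\bf 3} (1957), 25--43.

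\bibitem{DL} J. Denef, L. Lipshitz, Power series solutions of algebraic differential equations, {\it Math. Ann.} {\bf 267} (1984), 213--238.

\bibitem{DK} H. Dong, S. Kim, On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators, {\it Comm. Partial Differential Equations} {\bf 42} (2017), 417--435.

\bibitem{G} M. Giaquinta, {\it Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}, Princeton University Press, 1983.

\bibitem{GS} D. Gilbarg, J. Serrin, On isolated singularities of solutions of second order elliptic differential equations, {\it J. Analyse Math.} {\bf 4} (1955/56), 309--340.

\bibitem{HW} P. Hartman, A. Wintner, On uniform Dini conditions in the theory of linear partial differential equations of elliptic type, {\it Amer. J. Math.} {\bf 77} (1955), 329--354.

\bibitem{JMV} T. Jin, V. Maz'ya, J. Van Schaftingen, Pathological solutions to elliptic problems in divergence form with continuous coefficients, {\it C. R. Math. Acad. Sci. Paris} {\bf 347} (2009), 773--778.

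\bibitem{J} F. John, Rotation and strain, {\it Comm. Pure Appl. Math.} {\bf 14} (1961), 391--413.

\bibitem{K} M. Korda, Lyapunov stability of polynomial vector fields is undecidable, arXiv:2609.22058.

\bibitem{KM} V. Kozlov, V. Maz'ya, Asymptotic formula for solutions to the Dirichlet problem for elliptic equations with discontinuous coefficients near the boundary, {\it Ann. Sc. Norm. Super. Pisa} (5) {\bf 2} (2003), 551--600.

\bibitem{L} M. Laczkovich, The removal of $\pi$ from some undecidable problems involving elementary functions, {\it Proc. Amer. Math. Soc.} {\bf 131} (2003), 2235--2240.

\bibitem{Ma} Yu. Matiyasevich, {\it Hilbert's Tenth Problem}, MIT Press, 1993.

\bibitem{MM1} V. Maz'ya, R. McOwen, Differentiability of solutions to second-order elliptic equations via dynamical systems, {\it J. Differential Equations} {\bf 250} (2011), 1137--1168.

\bibitem{MM2} V. Maz'ya, R. McOwen, Gilbarg-Serrin equation and Lipschitz regularity, arXiv:2108.05764.

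\bibitem{MM3} V. Maz'ya, R. McOwen, Gradient estimate for solutions of second-order elliptic equations, arXiv:2111.11479.

\bibitem{Me} N. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, {\it Ann. Scuola Norm. Sup. Pisa} (3) {\bf 17} (1963), 189--206.

\bibitem{Mi} W. Mills, A prime-representing function, {\it Bull. Amer. Math. Soc.} {\bf 53} (1947), 604.

\bibitem{N} J. Nash, Continuity of solutions of parabolic and elliptic equations, {\it Amer. J. Math.} {\bf 80} (1958), 931--954.

\bibitem{R} D. Richardson, Some undecidable problems involving elementary functions of a real variable, {\it J. Symbolic Logic} {\bf 33} (1968), 514--520.

\bibitem{SLL} I. Shevchenko, J. Liu, X. Liu, Global asymptotic stability of homogeneous polynomial vector fields is undecidable, arXiv:2610.12434.

\end{thebibliography}

\end{document}
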